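\documentclass[a4paper,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\wid}{wd}
\newcommand{\EE}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Relative rigid objects, bricks and elliptic curves}
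\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To an elliptic curve with two points $p,q$ and an integer $N$ we attach an algebra $\Lambda$ with two simple modules and of dimension about $N^2/4$. We show that its $\tau$-rigid modules follow the Euclidean algorithm for stable vector bundles for about $N/2$ steps, and that $\Lambda$ is $\tau$-tilting infinite exactly when $p$ and $q$ satisfy one of an explicit list of linear relations. As a consequence, three basic finiteness theorems on representation type fail for bricks. Brick-finite algebras can have bricks of superpolynomial dimension, the first infinite family of bricks can occur in superpolynomial dimension, and there are infinitely many minimal brick-infinite algebras of the same dimension. The same algebras show that the second brick-Brauer--Thrall conjecture cannot be proved by establishing $\tau$-convergence in the case to which Mousavand and Paquette reduced it.
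\end{abstract}
\maketitle

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} introduced $\tau$-tilting theory as an extension of tilting theory in which mutation is always possible, as it is in cluster categories \cite{BMRRT}. Yang and Zhu \cite{YZ} and Fu, Geng and Liu \cite{FGL} identified support $\tau$-tilting modules with maximal relative rigid objects of a triangulated category. Liu and Zhou \cite{LZ} carried this correspondence over to subcategories of extriangulated categories. A basic question left by these correspondences is when there are only finitely many such objects. By a theorem of Demonet, Iyama and Jasso \cite{DIJ}, this happens exactly when the algebra has finitely many \emph{bricks}, that is, modules whose endomorphism ring is a division ring.

For indecomposable modules in place of bricks, the question is well understood. Let $\Lambda$ be a finite-dimensional algebra over an algebraically closed field. The theory of multiplicative bases and coverings gives the following results \cite{BGRS,Bo1,Bo2}.
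\begin{itemize}
\item[(I)] If $\Lambda$ is representation-finite, the dimensions of its indecomposable modules are bounded by a linear function of $\dim\Lambda$.
\item[(II)] If $\Lambda$ is representation-infinite, it has infinitely many indecomposable modules in some dimension bounded by a linear function of $\dim\Lambda$.
\item[(III)] In each dimension there are only finitely many minimal representation-infinite algebras.
\end{itemize}

Much recent work looks for a parallel theory for bricks. The second brick-Brauer--Thrall conjecture \cite{Mo,STV} states that a brick-infinite algebra has infinitely many bricks of some fixed dimension. Demonet's conjecture \cite{De} states that some integer vector lies outside its $g$-vector fan. The latter is known, for example, for finite-dimensional Jacobian algebras of non-degenerate potentials \cite{HY}.

Mousavand and Paquette \cite{MP2} recently proved that Demonet's conjecture implies the second brick-Brauer--Thrall conjecture. They also reduced the latter to algebras with three properties: the algebra is \emph{minimal brick-infinite} (it is brick-infinite and its proper quotients are not), its fan is dense, and almost all its bricks are faithful. They observed that it would suffice to prove, for these algebras, the \emph{$\tau$-convergence property} of \cite{MP1}. This asks for an infinite family of indecomposable $\tau$-rigid modules $X$ for which $\dim\End X$ grows subquadratically in $\dim X$.

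In this article we show that the analogues of (I), (II) and (III) for bricks are all false, and that the three properties above do not imply $\tau$-convergence. We do not decide the two conjectures themselves, and our algebras satisfy both.

All of this follows from one classification theorem. Let $C$ be an elliptic curve, and let $p,q\in C$ be such that $p$ and all $q-jp$, $j\in\Z$, have infinite order. For $N\ge1$ we define an algebra $\Lambda_N(C,p,q)$ with two indecomposable projective modules $P_1,P_2$ (Definition \ref{def:alg}). We say that $r[P_1]-b[P_2]$, with $r>0$, has \emph{slope} $b/r$. For a non-integral $s=b/r\in(0,N)$ in lowest terms, let $\ell(s)$ be the number of mediant steps needed to reach $s$ from the two nearest integers, and put
$$\mu(s)=\min(\lfloor s\rfloor,\,N-1-\lfloor s\rfloor).$$
We call $s$ \emph{resonant} if $d(rq-bp)=0$ for some integer $d$ with $1\le d\le\mu(s)-\ell(s)$.

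\begin{thm}{\rm (see Theorem \ref{main1})}
Let $\Lambda=\Lambda_N(C,p,q)$. At most one slope is resonant.
\begin{itemize}
\item[\rm(1)] If no slope is resonant, then $\Lambda$ is $\tau$-tilting finite. The slopes of the indecomposable $\tau$-rigid modules other than $P_2$ are $0,1,\dots,N$ and the non-integral $s\in(0,N)$ with $\ell(s)\le\mu(s)$.
\item[\rm(2)] If $s$ is resonant, then $\Lambda$ is $\tau$-tilting infinite, and the complement of its $g$-vector fan is the open ray of slope $s$.
\end{itemize}
\end{thm}

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers. In the next two theorems the base field is algebraically closed of characteristic zero.

\begin{thm}{\rm (see Theorem \ref{main2})}
For every $m\ge1$ there is an algebra of dimension $m^2+3m+3$ with two simple modules and exactly $3\cdot2^m$ bricks, one of which has dimension greater than $(m+1)F_{m+2}$.
\end{thm}

\begin{thm}{\rm (see Theorem \ref{main3})}
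For every $m\ge3$ there are infinitely many pairwise non-isomorphic minimal brick-infinite algebras of dimension $m^2+3m+3$, each with two simple modules and with the following properties.
\begin{itemize}
\item[\rm(1)] There are only finitely many bricks of dimension at most $(m+1)F_{m+1}$.
\item[\rm(2)] The $g$-vector fan is dense, and all but finitely many bricks are faithful.
\item[\rm(3)] The $\tau$-convergence property fails.
\end{itemize}
\end{thm}

The closest earlier result is due to Aoki, Higashitani, Iyama, Kase and Mizuno \cite{AHIKM}, who realize every complete sign-coherent fan of rank two by some algebra. So the finite fans above were known to occur. What is new about them is that they occur for such small algebras. An example with the first two of the three properties and without $\tau$-convergence is given in \cite{MP2}.

Our algebras are built from point modules over the twisted homogeneous coordinate rings of \cite{ATV,AV}. The inductive construction of stable bundles goes back to Atiyah \cite{At}, and Bodnarchuk and Drozd \cite{BD} used a Euclidean algorithm of this kind to study bricks in wild matrix problems. General presentations are used as in \cite{DF}.

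This article is organized as follows. In Section 2, we recall the background and define the algebras. In Section 3, we run the Euclidean algorithm in an exact category of marked bundles. In Section 4, we truncate marked bundles to obtain relative rigid objects. In Section 5, we prove the classification theorem. In Section 6, we give the applications to bricks. In Section 7, we give two examples.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field. Modules over $\Lambda$ are finite-dimensional right modules, and objects are counted up to isomorphism.

\subsection{Relative rigid objects}
Let $\Lambda$ be a finite-dimensional algebra, $\mathcal B=\mathrm K^b(\proj\Lambda)$ and $\mathcal R=\add\Lambda[1]$. In the notation of \cite{LZ}, $\mathcal H=\operatorname{CoCone}(\mathcal R,\mathcal R)$ consists of the two-term complexes $X=(X^{-1}\to X^0)$, and $H^0$ induces $\mathcal H/\mathcal R\simeq\operatorname{mod}\Lambda$. For $X,X'\in\mathcal H$ put
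$$E(X,X')=\Hom_{\mathcal B}(X,X'[1]),\qquad g(X)=[X^0]-[X^{-1}]\in K_0(\proj\Lambda).$$
Every element of $E(X,X')$ factors through $X^{-1}[1]\in\mathcal R$. Hence $X$ is relative rigid if and only if $E(X,X)=0$, that is, $X$ is presilting. We regard elements of $K_0(\proj\Lambda)_{\mathbb R}$ as linear forms on dimension vectors.

We collect the facts that we need from \cite{AIR,DIJ,As1,As2,BST}.

\begin{prop}\label{known}
\begin{itemize}
\item[\rm(a)] $H^0$ induces a bijection between basic maximal relative rigid objects and basic support $\tau$-tilting modules. The two terms of a minimal relative rigid complex have no common non-zero summand.
\item[\rm(b)] The cones spanned by the $g$-vectors of the summands of relative rigid objects form a fan, the \emph{$g$-vector fan}. An integer vector lies in the fan if and only if it is the $g$-vector of a relative rigid object.
\item[\rm(c)] $\Lambda$ is $\tau$-tilting finite if and only if it is brick-finite, if and only if the fan is complete. In this case there are as many bricks as indecomposable $\tau$-rigid modules.
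\item[\rm(d)] Each cone of codimension one has a primitive normal vector which is the dimension vector of a brick.
\item[\rm(e)] For the maximal cone $K$ of an object $T$, let $\T_K=\Fac H^0(T)$. Each $\theta\in K$ is non-negative on $\T_K$ and non-positive on $\T_K^\perp$. The torsion classes of adjacent maximal cones are comparable, and the larger one lies on the positive side of the vector in {\rm(d)}.
\item[\rm(f)] A torsion class properly contained in $\T_K$ is contained in $\T_{K'}$ for an adjacent $K'$ with $\T_{K'}\subsetneq\T_K$. A brick is determined by the smallest torsion class containing it. The dual statements hold for torsion-free classes.
\end{itemize}
\end{prop}

\subsection{Vector bundles on elliptic curves}
Let $C$ be an elliptic curve with origin $0$. We write $[x]$ for the divisor of a point $x$, and identify $\operatorname{Pic}^0C$ with $C$. Besides the Serre duality $\Ext^1(V,V')\cong D\Hom(V',V)$, we use the following facts; see \cite{At} and \cite[Chapter 14]{Po}.

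\begin{prop}\label{atiyah}
A vector bundle on $C$ is stable if and only if its endomorphism ring is $k$. Let $V,V'$ be stable of ranks $r,r'$ and degrees $b,b'$.
\begin{itemize}
\item[\rm(a)] If $br'-b'r=1$, then $\Hom(V,V')=0=\Ext^1(V',V)$, while $\Ext^1(V,V')$ and $\Hom(V',V)$ are one-dimensional.
\item[\rm(b)] If $(r,b)=(r',b')$, then $\Hom(V,V')$ and $\Ext^1(V,V')$ are one-dimensional when $\det V\cong\det V'$, and zero otherwise.
\end{itemize}
\end{prop}

The intervals $[j,j+1]$, $j\in\Z$, are the \emph{Farey intervals of level $1$}. If $[b'/r',b/r]$ is a Farey interval of level $t$, its mediant $s=(b+b')/(r+r')$ has \emph{level} $\ell(s)=t$ and cuts it into two Farey intervals of level $t+1$. We always have $br'-b'r=1$. Every non-integral rational number occurs exactly once as a mediant, and the lengths of the intervals tend to zero as the level grows. For $t\ge1$ we have $\ell(j+F_{t+1}/F_{t+2})=t$.

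\subsection{The algebras}
Fix $p,q\in C$ such that
\begin{equation}\label{star}
p\ \text{ and all }\ q-jp\ \ (j\in\Z)\ \text{ have infinite order.}
\end{equation}
Define divisors $D_w$, $w\in\Z$, by $D_0=0$ and $D_w-D_{w-1}=[q-wp]$. Let $\LL_w=\OO(D_w)$, viewed as a sheaf of rational functions. The points $np$, $n\in\Z$, are distinct and do not occur in any $D_w$. So sections of $\LL_w$ can be evaluated at them.

\begin{lem}\label{eval}
For $d\ge1$ and $a\in\Z$, evaluation at the points $ip$, $a\le i<a+d$, is an isomorphism $H^0(\LL_d)\to k^d$.
\end{lem}

\begin{proof}
Both spaces have dimension $d$. The divisor $D_d-\sum_i[ip]$ has degree zero and class $d(q-(a+d)p)\neq0$. Hence the kernel is zero.
\end{proof}

Let $N\ge1$, and let $M$ have basis $v_0,\dots,v_{N-1}$. For $d\ge0$ and $f\in H^0(\LL_d)$ consider the operator
\begin{equation}\label{oper}
v_i\longmapsto f(ip)\,v_{i+d},
\end{equation}
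where $v_i=0$ in $M$ for $i\ge N$. Let $R_d\subseteq\End_kM$ be the space of these operators. If $h\in H^0(\LL_e)$, then $f(x)h(x+dp)$ lies in $H^0(\LL_{d+e})$, so $R_eR_d\subseteq R_{d+e}$. Thus $R=\bigoplus_{d\ge0}R_d$ is a local algebra. We have $R_0=k$, and $R_1$ is spanned by the shift $v_i\mapsto v_{i+1}$.

\begin{defn}\label{def:alg}
We put $\Lambda=\Lambda_N(C,p,q)=\left(\begin{smallmatrix}R&M\\0&k\end{smallmatrix}\right)$.
\end{defn}

By Lemma \ref{eval}, $\dim R_d=\min(d,N-d)$ for $1\le d\le N$. In particular,
\begin{equation}\label{dims}
\dim R=m^2+m+1,\qquad\dim\Lambda=m^2+3m+3\qquad\text{if }N=2m+1.
\end{equation}

Let $P_1,P_2$ be the two rows of $\Lambda$. Then $\End P_1=R$, $\End P_2=k$, $\Hom(P_2,P_1)=M$ and $\Hom(P_1,P_2)=0$. A linear map $\alpha\colon U\to M^r$ gives a complex $X_\alpha=(P_2\otimes U\to P_1^r)$. There are no non-zero homotopies between chain maps of such complexes, so we have an exact sequence
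\begin{equation}\label{tangent}
0\to\End X_\alpha\to\Mat_r(R)\oplus\End_kU\xrightarrow{\ \partial_\alpha\ }\Hom_k(U,M^r)\to E(X_\alpha,X_\alpha)\to0,
\end{equation}
where $\partial_\alpha(\varphi,\psi)=\varphi\alpha-\alpha\psi$. If $\alpha,\alpha'$ are the inclusions of subspaces $U\subseteq M^r$ and $U'\subseteq M^{r'}$, we get in the same way
\begin{equation}\label{homE}
0\to\Hom(X_\alpha,X_{\alpha'})\to\Mat_{r'\times r}(R)\to\Hom_k(U,M^{r'}/U')\to E(X_\alpha,X_{\alpha'})\to0.
\end{equation}

\section{Marked bundles and stable bundles}

\begin{defn}
A \emph{marked bundle} $X$ consists of integers $w_1,\dots,w_r$ and subspaces $Y_n\subseteq k^r$, $n\in\Z$, with $Y_n=k^r$ for $n\ll0$ and $Y_n=0$ for $n\gg0$. We put $\F_X=\bigoplus_a\LL_{w_a}$ and regard $Y_n$ as a subspace of its fibre at $np$. A morphism $X\to X'$ is a map $\varphi\colon\F_X\to\F_{X'}$ with $\varphi(np)Y_n\subseteq Y'_n$ for all $n$.
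\end{defn}

A sequence $X'\to Z\to X$ is a \emph{conflation} if it is split exact on the bundles $\F$ and exact on each $Y_n$. This defines an exact category. Indeed, it is extension closed in the category of all systems of linear maps $Y_n\to\F|_{np}$, with the componentwise split exact structure.

After choosing a splitting $\F_Z=\F_{X'}\oplus\F_X$, the subspaces of $Z$ are
$$\{(y',y)\mid y\in Y_n,\ y'+Y'_n=\xi_n(y)\}$$
for unique linear maps $\xi_n\colon Y_n\to k^{r'}/Y_n'$. Changing the splitting by $\varphi$ changes $\xi_n$ by the map induced by $\varphi(np)$. So the extension group $\EE(X,X')$ is given by the exact sequence
\begin{equation}\label{homEE}
0\to\Hom(X,X')\to\Hom(\F_X,\F_{X'})\to\bigoplus_{n\in\Z}\Hom_k(Y_n,k^{r'}/Y'_n)\to\EE(X,X')\to0.
\end{equation}
The two middle terms are exact in each variable. Hence $\EE$ is right exact in each variable.

We now pass from marked bundles to vector bundles by elementary (Hecke) modifications. Let $\V X$ be the subsheaf of $k(C)^r$ which agrees with $\F_X$ away from the points $np$. At $np$, take the lattice of regular vectors whose value lies in $Y_n$. The stalk of $\V X$ is this lattice if $n<0$, and is this lattice divided by a local parameter if $n\ge0$. Only finitely many stalks differ from those of $\F_X$, so $\V X$ is a vector bundle. The functor $\V$ is faithful. It is exact, since each of these lattices is an extension of $Y_n$ by the lattice of vectors vanishing at $np$.

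The \emph{shift} $X\sh1$ is given by the integers $w_a+1$ and the subspaces $Y_{n+1}$. It acts on morphisms by $\varphi(x)\mapsto\varphi(x+p)$, and is an automorphism of the exact category. Let $t_p$ be translation by $p$. Comparing stalks gives
\begin{equation}\label{shift}
\V(X\sh1)=t_p^*(\V X)\otimes\OO([q-p]-[-p]).
\end{equation}
So the shift preserves rank, degree and stability. If $\V X$ has rank $r$ and degree $b$, then
\begin{equation}\label{det}
\det\V(X\sh d)\otimes(\det\V X)^{-1}\ \text{ has class }\ d(rq-bp).
\end{equation}

\begin{defn}
A pair $(X,X')$ of marked bundles is \emph{null} if $\Hom(X,X')=0=\EE(X,X')$. It is \emph{geometric} if $\V$ induces isomorphisms
$$\Hom(X,X')\cong\Hom(\V X,\V X'),\qquad\EE(X,X')\cong\Ext^1(\V X,\V X').$$
\end{defn}

\begin{lem}\label{five}
Null pairs and geometric pairs are preserved by shifting both objects, and by extensions in either variable.
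\end{lem}

\begin{proof}
The first claim follows from \eqref{shift}. A conflation induces six-term exact sequences for $\Hom$ and $\EE$, and for $\Hom$ and $\Ext^1$ on $C$, which begin and end with zero. They are compatible because $\V$ is exact. The second claim follows from these sequences and the five lemma.
\end{proof}

\begin{defn}
A marked bundle $X$ is \emph{good} if
\begin{itemize}
\item[(a)] $\V X$ is stable, $\End X=k$ and $\EE(X,X)=0$;
\item[(b)] $(X,X\sh d)$ is geometric for $d\ge1$ and null for $d<0$.
\end{itemize}
Its \emph{slope} is that of $\V X$. A \emph{Farey pair} over a Farey interval is a pair $(A,B)$ of good objects, whose slopes are the right and the left endpoint respectively, such that
\begin{itemize}
\item[(c)] $(A,B\sh d)$ is geometric for $d\ge0$ and null for $d<0$;
\item[(d)] $(B,A\sh d)$ is geometric for $d\ge1$ and null for $d\le0$.
\end{itemize}
\end{defn}

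Let $L_j$ be the marked bundle with $r=1$, $w_1=0$, and $Y_n=k$ exactly for $n<j$. Then $\V L_j$ is a line bundle of degree $j$.

\begin{lem}\label{base}
$(L_{j+1},L_j\sh1)$ is a Farey pair over $[j,j+1]$.
\end{lem}

\begin{proof}
Let $a,a'\in\{j,j+1\}$. For the pair $(L_a,L_{a'}\sh d)$, the middle map of \eqref{homEE} is the evaluation map
\begin{equation}\label{window}
H^0(\LL_d)\longrightarrow\bigoplus_{a'-d\le n<a}k.
\end{equation}

Let $d\ge1$, so that $a'-d\le a$, and put $\Delta=\sum_{a'-d\le n<a}[np]$. The sheaf of maps from $\V L_a$ to $\V(L_{a'}\sh d)$ is $\LL_d(-\Delta)$. Since $H^1(\LL_d)=0$, the kernel and cokernel of \eqref{window} are $H^0$ and $H^1$ of this sheaf. To see that the pair is geometric, it remains to show that $\V$ is injective on $\EE$. Suppose that the extension given by $(\xi_n)$ splits after applying $\V$. A splitting has the form $y\mapsto(\varphi y,y)$ with $\varphi\in k(C)$. The definition of the stalks shows that $\varphi\in H^0(\LL_d)$ and that $\varphi(np)=\xi_n$ for $a'-d\le n<a$. So $(\xi_n)$ is zero in $\EE$.

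For $d<0$ both terms of \eqref{window} vanish. For $d=0$ the map is $k\to0$ if $a\le a'$, and is an isomorphism $k\to k$ if $a>a'$. Hence $L_j$ and $L_{j+1}$ are good and $(L_{j+1},L_j)$ is null. The pair $(L_j,L_{j+1})$ is geometric by Proposition \ref{atiyah}(a), since $\V$ is faithful. This gives (c) and (d).
\end{proof}

The following proposition is the inductive step.

\begin{prop}\label{step}
Let $(A,B)$ be a Farey pair. Then there is a non-split conflation $B\to Z\to A$. The object $Z$ is good, its slope is the mediant, and $(A,Z\sh1)$ and $(Z,B\sh1)$ are Farey pairs.
\end{prop}

\begin{proof}
We have $\EE(A,B)\cong\Ext^1(\V A,\V B)=k$. So the conflation exists and $0\to\V B\to\V Z\to\V A\to0$ does not split. It follows that $\Hom(\V Z,\V B)=0$. The connecting map $\Hom(\V B,\V A)\to\Ext^1(\V A,\V A)$ is injective by Serre duality, so $\Hom(\V Z,\V A)=k$. Hence $\End\V Z=k$ and $\V Z$ is stable.

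Let $X,X'\in\{A,B,Z\}$. By Lemma \ref{five}, $(X,X'\sh d)$ is geometric for $d\ge1$ and null for $d<0$. It remains to consider $d=0$.

The connecting maps $\End A\to\EE(A,B)$ and $\End B\to\EE(A,B)$ are isomorphisms, and $\Hom(A,B)$, $\EE(A,A)$ and $\EE(B,B)$ vanish. So $(A,Z)$ and $(Z,B)$ are null. Since $(B,A)$ is null, each of the pairs $(Z,A)$ and $(B,Z)$ has $\Hom=k$ and $\EE=0$. These two pairs are therefore geometric, by Proposition \ref{atiyah}(a) and the faithfulness of $\V$. Finally, $(A,Z)$ is null, so $\End Z\cong\Hom(B,Z)=k$ and $\EE(Z,Z)\cong\EE(B,Z)=0$. Thus $Z$ is good, and both new pairs satisfy (c) and (d).
\end{proof}

Starting from Lemma \ref{base}, we obtain a Farey pair over every Farey interval, and a good object $Z_s$ for every non-integral rational slope $s$. We also put $Z_j=L_j$. From now on we consider only these objects and their shifts.

For marked bundles $X,X'$ with integers $(w_a)$ and $(w'_{a'})$, define the \emph{width}
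$$\wid(X,X')=\max_{a'}w'_{a'}-\min_aw_a.$$
The rank of $Z_s$ can grow exponentially with the level, but its width grows only linearly.

\begin{lem}\label{width}
If $s$ is not an integer, then $\wid(Z_s,Z_s)=\ell(s)$.
\end{lem}

\begin{proof}
We show by induction that a Farey pair $(A,B)$ of level $t$ has $\wid(A,B)=t$, and that $\wid(A,A)$ and $\wid(B,B)$ are at most $t-1$. This holds for $t=1$. If it holds for $(A,B)$, then
$$\wid(B,A)=\wid(A,A)+\wid(B,B)-t\le t-2.$$
The integers of $Z$ are those of $A$ and $B$ together. Hence $\wid(Z,Z)=\wid(A,Z)=\wid(Z,B)=t$, and both new pairs have width $t+1$.
\end{proof}

\section{Marked bundles and relative rigid objects}

In this section we fix $0\le j\le N-1$ and put $\mu_j=\min(j,N-1-j)$. All marked bundles are shifts of objects $Z_s$ with $s\in[j,j+1]$.

Let $\widetilde M$ have basis $v_i$, $i\in\Z$, and let $\widetilde M_{\ge c}$ be spanned by the $v_i$ with $i\ge c$. Thus $M=\widetilde M_{\ge0}/\widetilde M_{\ge N}$. For a marked bundle $X$, identify the $a$-th basis vector of the fibre at $np$ with $e_a\otimes v_{n+w_a}\in k^r\otimes\widetilde M=\widetilde M^r$, and give it degree $n$. Then $Y=\bigoplus_nY_n$ is a graded subspace of $\widetilde M^r$.

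A map $\LL_w\to\LL_{w+e}$ is zero for $e<0$. For $e\ge0$ it is a function $f(x+wp)$ with $f\in H^0(\LL_e)$, and it acts on the fibres by $v_i\mapsto f(ip)v_{i+e}$. So a map $\F_X\to\F_{X'}$ preserves $\widetilde M_{\ge0}$ and $\widetilde M_{\ge N}$, and by \eqref{oper} it induces a matrix over $R$.

The object $X$ is an iterated extension of objects $L_{j+\varepsilon_a}\sh{w_a}$ with $\varepsilon_a\in\{0,1\}$. Therefore
$$\widetilde M^r=Y\oplus W,\qquad\text{where }W=\bigoplus_ae_a\otimes\widetilde M_{\ge j+\varepsilon_a}.$$
We have $\widetilde M^r_{\ge N}\subseteq W\subseteq\widetilde M^r_{\ge0}$. Hence $Y^+=Y\cap\widetilde M^r_{\ge0}$ embeds in $M^r$ as a complement of $\ov W=W/\widetilde M^r_{\ge N}$. Its dimension is $\sum_a(j+\varepsilon_a)$, which is the degree $b$ of $\V X$.

\begin{defn}
The \emph{truncation} $\ov X\in\mathcal H$ is the complex given by the inclusion $Y^+\to M^r$. Its $g$-vector is $r[P_1]-b[P_2]$.
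\end{defn}

The gradings make \eqref{homE} a sequence of graded spaces, and shifting $X$ changes only the grading of $\ov X$. We write $\Hom(\ov X,\ov{X'})_d$ and $E(\ov X,\ov{X'})_d$ for the parts coming from maps which raise degrees by $d$. A conflation $B\to Z\to A$ as in Proposition \ref{step} gives a left exact sequence of the spaces $Y^+$, which is exact by counting dimensions. So it gives a triangle $\ov B\to\ov Z\to\ov A\to\ov B[1]$ compatible with the gradings.

\begin{lem}\label{compare}
For every $d$ there is a surjection $\EE(X,X'\sh d)\to E(\ov X,\ov{X'})_d$. If $\wid(X,X')+d\le\mu_j$, then it is bijective, and $\Hom(X,X'\sh d)\to\Hom(\ov X,\ov{X'})_d$ is surjective.
\end{lem}

\begin{proof}
We compare the two middle terms of \eqref{homEE} for $(X,X'\sh d)$ with the degree $d$ parts of those of \eqref{homE}. The map
$$\Hom(\F_X,\F_{X'\sh d})\to\Mat_{r'\times r}(R)_d$$
is surjective by the definition of $R$. The other two terms are the spaces of maps of degree $d$ from $Y$ to $W'$ and from $Y^+$ to $\ov{W'}$. Restriction and projection give a surjection $\pi$ between them. The resulting square commutes, because bundle maps preserve $\widetilde M_{\ge0}$ and $\widetilde M_{\ge N}$. This proves the first claim. For the others it suffices to show that $\pi$ is injective.

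Projection along $W$ identifies $Y$ with the span of the $e_a\otimes v_i$ with $i<j+\varepsilon_a$. It identifies $Y^+$ with the span of those with $i\ge0$. So the source of $\pi$ has a basis of elementary maps $e_a\otimes v_i\mapsto e_{a'}\otimes v_{i+e}$, where
$$i\le j\le i+e,\qquad e=w'_{a'}+d-w_a\le\mu_j.$$
These inequalities give $i\ge0$ and $i+e\le N-1$. Hence $\pi$ is injective.
\end{proof}

\begin{lem}\label{rigid}
Let $s=b/r\in[j,j+1]$ be in lowest terms, and let $Z=Z_s$.
\begin{itemize}
\item[\rm(a)] $E(\ov Z,\ov Z)_d=0$ unless $d\ge1$ and $d(rq-bp)=0$.
\item[\rm(b)] If $s$ is an integer or $\ell(s)\le\mu_j$, then $\ov Z$ is indecomposable.
\end{itemize}
\end{lem}

\begin{proof}
(a) Since $Z$ is good, $\EE(Z,Z\sh d)$ is zero for $d\le0$ and equals $\Ext^1(\V Z,\V(Z\sh d))$ for $d\ge1$. Apply Proposition \ref{atiyah}(b), \eqref{det} and Lemma \ref{compare}.

(b) We have $\wid(Z,Z)\le\mu_j$ by Lemma \ref{width}. By Lemma \ref{compare}, the finite-dimensional graded algebra $\End\ov Z$ vanishes in negative degrees and is $k$ in degree zero. So it is local.
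\end{proof}

In particular, $\ov Z_s$ is relative rigid whenever $rq-bp$ has infinite order. By \eqref{star}, this includes the integer slopes.

For every Farey pair $(A,B)$, Lemma \ref{compare} and Proposition \ref{atiyah}(a) give $E(\ov B,\ov A)=0$, and $E(\ov A,\ov B)_d=0$ for $d<0$. We say that the pair is \emph{bounded by $c$} if $E(\ov A,\ov B)_d=0$ for all $d>c$. Thus, if the pair is bounded by $-1$ and $\ov A,\ov B$ are relative rigid, then $\ov A\oplus\ov B$ is relative rigid.

\begin{lem}\label{descent}
\begin{itemize}
\item[\rm(a)] The pair $(L_{j+1},L_j\sh1)$ is bounded by $\mu_j-1$.
\item[\rm(b)] Let $(A,B)$ be bounded by $c$, with $\ov A$ and $\ov B$ relative rigid, and let $Z$ be as in Proposition \ref{step}. Then $E(\ov Z,\ov Z)_d=0$ for $d>c$, and the pairs $(A,Z\sh1)$ and $(Z,B\sh1)$ are bounded by $c-1$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The space $E(\ov L_{j+1},\ov L_j)_d$ is the cokernel of the evaluation of $H^0(\LL_d)$ at the points $ip$ with $j-d\le i\le j$ and $0\le i\le N-1-d$. If $d>\mu_j$, the second condition excludes $i=j-d$ or $i=j$. At most $d$ consecutive values of $i$ remain, so the cokernel is zero by Lemma \ref{eval}. Replacing $L_j$ by $L_j\sh1$ lowers the degrees by one.

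(b) We use the triangle $\ov B\to\ov Z\to\ov A\to\ov B[1]$ and the vanishing of $E(\ov A,\ov A)$, $E(\ov B,\ov B)$ and $E(\ov B,\ov A)$. They show that $E(\ov A,\ov Z)$ and $E(\ov Z,\ov B)$ are graded quotients of $E(\ov A,\ov B)$, and that $E(\ov Z,\ov A)=0$. Hence $E(\ov Z,\ov Z)$ is a graded quotient of $E(\ov Z,\ov B)$. All three spaces vanish in degrees above $c$, and the shift lowers the degrees by one.
\end{proof}

\section{Maximal relative rigid objects and resonant slopes}

Recall that a non-integral $s=b/r\in(j,j+1)$, in lowest terms and with $0\le j\le N-1$, is \emph{resonant} if $d(rq-bp)=0$ for some $d$ with $1\le d\le\mu_j-\ell(s)$.

\begin{prop}\label{nonrigid}
If $s=b/r$ is resonant, then no relative rigid object has $g$-vector $r[P_1]-b[P_2]$.
\end{prop}

\begin{proof}
Let $c$ be the order of $rq-bp$, so that $\ell(s)+c\le\mu_j$. Let $Z=Z_s$, and let $\alpha\colon U\to M^r$ be the inclusion defining $\ov Z$. The spaces
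$$\mathfrak g=\Mat_r(R)\oplus\End_kU,\qquad H=\Hom_k(U,M^r)$$
are graded, and the map $\partial_\alpha\colon\mathfrak g\to H$ of \eqref{tangent} has degree zero. By Lemma \ref{width}, the second part of Lemma \ref{compare} applies to $(Z,Z\sh d)$ for all $d\le c$. Together with Proposition \ref{atiyah}(b) and \eqref{det}, it gives:
\begin{itemize}
\item[(i)] the kernel of $\partial_\alpha$ in degrees less than $c$ is spanned by $(1,1)$;
\item[(ii)] the cokernel of $\partial_\alpha$ is zero in degrees less than $c$, and non-zero in degree $c$.
\end{itemize}

Let $\beta\in\alpha+H_{>0}$. Then $\partial_\beta$ induces a map $\partial'_\beta\colon\mathfrak g/\mathfrak g_{>c}\to H/H_{>c}$. It kills $(1,1)$, and it agrees with $\partial'_\alpha$ on $\mathfrak g_c$. By (i), its kernel contains that of $\partial'_\alpha$, so its rank is at most that of $\partial'_\alpha$. By (ii), it is not surjective. Hence $X_\beta$ is not relative rigid.

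The group $G=\mathrm{GL}_r(R)\times\mathrm{GL}(U)$ acts on $H$. By (ii), the action map $G\times(\alpha+H_{>0})\to H$ has surjective differential at $(1,\alpha)$. So its image is dense. The set of $\beta\in H$ for which $\partial_\beta$ is surjective is open and $G$-stable, and it misses this image. Therefore it is empty. By Proposition \ref{known}(a), a relative rigid object with the given $g$-vector would be isomorphic to $X_\beta$ for some $\beta\in H$. So there is none.
\end{proof}

Now we can prove the classification theorem.

\begin{thm}\label{main1}
Let $\Lambda=\Lambda_N(C,p,q)$. At most one slope is resonant.
\begin{itemize}
\item[\rm(1)] Suppose that no slope is resonant. Then the indecomposable relative rigid objects are $P_2$, $P_1[1]$, $P_2[1]$ and the $\ov Z_s$, where $s\in[0,N]$ is an integer or satisfies $\ell(s)\le\mu_{\lfloor s\rfloor}$. The number of basic maximal relative rigid objects is
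$$4+\sum_{j=0}^{N-1}2^{\mu_j}.$$
\item[\rm(2)] Suppose that $s_0$ is resonant. Then the complement of the $g$-vector fan is the open ray of slope $s_0$. Every other ray has a conical neighbourhood covered by finitely many cones.
\end{itemize}
\end{thm}

\begin{proof}
If $rq-bp$ and $r'q-b'p$ both have finite order, then so does $(r'b-rb')p$, and hence $b/r=b'/r'$. This proves uniqueness.

We have $\ov Z_0=P_1$, and $\ov Z_N$ is given by the identity of $M$. The four objects
$$P_1\oplus P_2,\qquad P_2\oplus P_1[1],\qquad P_1[1]\oplus P_2[1],\qquad P_2[1]\oplus\ov Z_N$$
are relative rigid. Their cones cover everything except the slopes in $(0,N)$. So it suffices to study each interval $[j,j+1]$.

(1) We show by induction on $t$ that each Farey pair of level $t$ inside $[j,j+1]$ is bounded by $\mu_j-t$, and that its two truncations are relative rigid. For $t=1$ this follows from Lemmas \ref{rigid}(a) and \ref{descent}(a). Assume it for a pair of level $t$ with mediant $s$. By Lemma \ref{descent}(b), $E(\ov Z_s,\ov Z_s)_d=0$ for $d>\mu_j-t$. It also vanishes for $d\le\mu_j-t$, by Lemma \ref{rigid}(a), because $s$ is not resonant. So $\ov Z_s$ is relative rigid, and Lemma \ref{descent}(b) completes the induction.

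The $2^{\mu_j}$ pairs $(A,B)$ of level $\mu_j+1$ are bounded by $-1$. For each of them $\ov A\oplus\ov B$ is relative rigid, and both summands are indecomposable by Lemma \ref{rigid}(b). These objects give maximal cones which cover $[j,j+1]$. We have now found maximal cones covering the plane, so there are no others.

(2) The ray of slope $s_0$ is not in the fan, by Propositions \ref{nonrigid} and \ref{known}(b). For every other rational slope $s\in[0,N]$, the point $rq-bp$ has infinite order, so $\ov Z_s$ is relative rigid. Take a Farey interval in $[0,N]$ which does not contain $s_0$. Its pair is bounded by some $c\ge0$, since $E(\ov A,\ov B)$ is finite-dimensional. By Lemma \ref{descent}(b), all pairs obtained after $c+1$ subdivisions are bounded by $-1$. Hence the interval is covered by finitely many cones. Every real slope in $[0,N]$ other than $s_0$ has a neighbourhood in $[0,N]$ covered by one or two such intervals.
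\end{proof}

\section{Applications}

In this section $k$ has characteristic zero. We fix an elliptic curve $C$ with a point of infinite order, for example $y^2=x^3-2$ with the point $(3,5)$. We take $N=2m+1$, so that $\dim\Lambda=m^2+3m+3$ by \eqref{dims}.

\begin{thm}\label{main2}
Let $m\ge1$, let $q$ have infinite order, and let $p=-2q$. Then $\Lambda_{2m+1}(C,p,q)$ has exactly $3\cdot2^m$ bricks. One of them has dimension $(m+1)F_{m+2}+F_{m+1}$.
\end{thm}

\begin{proof}
We have $rq-bp=(r+2b)q$. So \eqref{star} holds and no slope is resonant. Since $\sum_j2^{\mu_j}=3\cdot2^m-2$, the fan has $3\cdot2^m+2$ maximal cones and the same number of rays. All rays except those of $P_1[1]$ and $P_2[1]$ belong to indecomposable $\tau$-rigid modules. Proposition \ref{known}(c) gives the number of bricks.

The slope $m+F_{m+1}/F_{m+2}$ has level $m=\mu_m$, so it gives a ray of the fan. By Proposition \ref{known}(d), there is a brick with dimension vector $(mF_{m+2}+F_{m+1},\,F_{m+2})$.
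\end{proof}

For the brick-infinite case we first locate the infinite families.

\begin{lem}\label{families}
Suppose that $s=b/r$ is resonant. If $\Lambda$ has infinitely many bricks with dimension vector $\mathbf d$, then $\mathbf d$ is a multiple of $(b,r)$.
\end{lem}

\begin{proof}
Let $\theta=r[P_1]-b[P_2]$. We must show that $\theta(\mathbf d)=0$. By Theorem \ref{main1}(2), the maximal cones with slopes in $[0,s)$ form a sequence $K_0,K_1,\dots$ of adjacent cones converging to the ray of $\theta$. By Proposition \ref{known}(e),
$$\operatorname{mod}\Lambda\supsetneq\T_{K_0}\supsetneq\T_{K_1}\supsetneq\cdots.$$
The other neighbour of $\operatorname{mod}\Lambda$ is $\add P_2$. By Proposition \ref{known}(f), a torsion class which is not contained in $\T_{K_i}$ is one of $\operatorname{mod}\Lambda$, $\add P_2$, $\T_{K_0},\dots,\T_{K_{i-1}}$. Hence only finitely many bricks lie outside $\T_{K_i}$.

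If $\theta(\mathbf d)<0$, then the non-zero elements of $K_i$ are negative on $\mathbf d$ for large $i$. No module with dimension vector $\mathbf d$ then lies in $\T_{K_i}$, so there are only finitely many such bricks. The case $\theta(\mathbf d)>0$ is dual, using torsion-free classes and the cones with slopes greater than $s$.
\end{proof}

\begin{thm}\label{main3}
Let $m\ge2$, $r=F_{m+1}$ and $b=mF_{m+1}+F_m$. For $u\in C$ of infinite order, put $\Lambda(u)=\Lambda_{2m+1}(C,ru,bu)$.
\begin{itemize}
\item[\rm(a)] $\Lambda(u)$ is minimal brick-infinite, its $g$-vector fan is dense, and all but finitely many of its bricks are faithful.
\item[\rm(b)] $\Lambda(u)$ has only finitely many bricks of dimension less than $(m+1)F_{m+1}+F_m$.
\item[\rm(c)] Every indecomposable $\tau$-rigid module $X$ satisfies
$$\dim\End X\ge\frac34\Big(\frac{\dim X}{\dim\Lambda(u)}\Big)^2.$$
In particular, $\Lambda(u)$ does not have the $\tau$-convergence property.
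\item[\rm(d)] If $m\ge3$, the algebras $\Lambda(u)$ fall into infinitely many isomorphism classes.
\end{itemize}
\end{thm}

\begin{proof}
Write $p=ru$, $q=bu$ and $\Lambda=\Lambda(u)$. Since $s=b/r$ is not an integer, \eqref{star} holds. We have $rq=bp$, $\ell(s)=m-1$ and $\mu_m=m$. So $s$ is resonant.

(a) By Theorem \ref{main1}(2) and Proposition \ref{known}(c), the fan is dense and $\Lambda$ is brick-infinite. Since $R$ acts faithfully on $M$, every non-zero ideal of $\Lambda$ meets $M$ non-trivially. Since $R$ contains the shift operator, the ideal then contains $I=kv_{N-1}$. It therefore suffices to show that $\Lambda/I$ is brick-finite.

For $\Lambda_{N-1}(C,p,q)$ the number $\mu_m$ is $m-1$. So $s$ is no longer resonant, and no other slope can be. Hence its fan is complete. The image of $R$ in $\End_k(M/I)$ is the local algebra used to define $\Lambda_{N-1}(C,p,q)$. By \eqref{tangent}, the same maps $\alpha$ give relative rigid complexes over $\Lambda/I$ and over $\Lambda_{N-1}(C,p,q)$. So the fan of $\Lambda/I$ is also complete.

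(b) This follows from Lemma \ref{families}, since $b+r=(m+1)F_{m+1}+F_m$.

(c) The claim is clear for $X=P_2$. Otherwise $X$ has a minimal projective resolution $0\to P_2^{b'}\to P_1^{r'}\to X\to0$, whose two-term complex is relative rigid and has endomorphism ring $\End X$. By \eqref{tangent} and \eqref{dims},
$$\dim\End X=(m^2+m+1)r'^2+b'^2-(2m+1)r'b'=\big(b'-(m+\tfrac12)r'\big)^2+\tfrac34r'^2.$$
The claim follows because $\dim X\le r'\dim\Lambda$.

(d) We first show that the subspace $R_2\subseteq\End_kM$ is an isomorphism invariant. An isomorphism between two of these algebras may be assumed, after an inner automorphism, to preserve the two diagonal idempotents. It gives $h\in\mathrm{GL}(M)$ with $hRh^{-1}=R'$. Over both $R$ and $R'$, the non-zero submodules of $M$ are the spans of $v_i,\dots,v_{N-1}$. So $h$ is triangular. Taking terms of lowest degree, we see that its diagonal part $h_0$ conjugates $R_d$ onto $R'_d$ for each $d$. For $d=1$ this forces $h_0v_i=\gamma\lambda^iv_i$ for some scalars $\gamma,\lambda$. Conjugation by $h_0$ therefore acts on $R_2$ by a scalar, and $R_2=R'_2$.

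Consequently the number
$$\kappa(u)=\frac{f(2p)-f(0)}{f(p)-f(0)},\qquad f\in H^0\big(\OO([q-p]+[q-2p])\big)\text{ non-constant},$$
depends only on the isomorphism class of $\Lambda(u)$. It does not depend on the choice of $f$. These spaces $H^0$ form a vector bundle as $u$ varies over $C$. So $\kappa$ is a regular function on the open set where $0,p,2p$ are not poles of $f$ and $f(p)\neq f(0)$.

Note that $f(x)=f(y)$ if and only if $x=y$ or $x+y=2q-3p$. If $u$ has infinite order, then $\kappa(u)$ is defined, and it is non-zero because $s\ne5/2$. Now let $u$ have order $2r$. Then $p$ has order two, and $2q\neq0$ because $r$ does not divide $b$. It follows that $\kappa(u)$ is defined and equal to zero. Thus $\kappa$ is not constant, and its fibres are finite. Since $C$ has infinitely many points of infinite order, (d) follows.
\end{proof}

By \cite[Theorem A]{MP2}, an algebra with a rational ray outside its fan has infinitely many bricks of some fixed dimension. So each $\Lambda(u)$ does have such a family, and (b) bounds its dimension from below. By (d), some minimal brick-infinite algebras have no multiplicative basis, since only finitely many algebras of a given dimension have one.

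\section{Examples}

\begin{exm}
Let $N=5$, so that $\dim\Lambda=13$. Write an operator $v_i\mapsto x_iv_{i+2}$ as $(x_0,x_1,x_2)$. Then $R_2$ is a plane containing $(1,1,1)$, while $R_3$ and $R_4$ consist of all operators of degrees $3$ and $4$. Without resonance, the slopes in Theorem \ref{main1}(1) are
$$0,\quad1,\quad\tfrac32,\quad2,\quad\tfrac73,\quad\tfrac52,\quad\tfrac83,\quad3,\quad\tfrac72,\quad4,\quad5.$$
The only possible resonance is $2q=5p$, and it can be seen by hand. The object $\ov Z_{5/2}$ is given by the subspace of $M^2$ spanned by
$$(v_0,0),\quad(v_1,0),\quad(v_2,v_3),\quad(0,v_0),\quad(0,v_1).$$
Let $z$ be the shift operator. A matrix of degree one has the form
$$(v,v')\longmapsto(\lambda zv+\gamma v',\ xv+\nu zv'),\qquad\lambda,\gamma,\nu\in k,\quad x\in R_2.$$
It preserves the subspace exactly when $\nu=0$, $\gamma=-\lambda$ and $x=(0,\lambda,0)$. Both middle terms of \eqref{homE} have dimension five in degree one. So $E(\ov Z_{5/2},\ov Z_{5/2})_1\ne0$ if and only if $(0,1,0)\in R_2$. This says that $[q-p]+[q-2p]$ is linearly equivalent to $[0]+[2p]$, that is, $2q=5p$.

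Thus the choice $R_2=\{x\mid x_0=x_2\}$ gives the algebra of Theorem \ref{main3} with $m=2$. In characteristic zero, it is a $13$-dimensional algebra with the three properties of \cite[Corollary F]{MP2} and without $\tau$-convergence.
\end{exm}

\begin{exm}
Let $N=9$, so that $\dim\Lambda=31$ and $(\mu_0,\dots,\mu_8)=(0,1,2,3,4,3,2,1,0)$. If $p=-2q$, there are $48$ bricks. The slopes $9/2$, $14/3$, $23/5$ and $37/8$ give bricks of dimensions $11$, $17$, $28$ and $45$. If instead $p=5u$ and $q=23u$, the algebra is minimal brick-infinite. Its fan misses only the ray of $5[P_1]-23[P_2]$, and infinitely many bricks can share a dimension vector only if it is a multiple of $(23,5)$.
\end{exm}

\end{document}
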